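\documentclass[aps,prx,twocolumn,floatfix,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vth}{\boldsymbol{\theta}}
\newcommand{\loss}{\mathcal{L}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\expmap}{ExpMap}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Shot-optimal quantum optimization with stochastic geodesic transport}
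\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an optimizer for amplitude-encoded variational circuits that takes one exact geodesic step per measurement shot, and we prove that its total number of shots is optimal up to a constant factor.
The optimizer, \emph{stochastic geodesic transport}, needs no full gradient and no line search.
It reaches the lowest energy available to the ansatz from every initial state, with or without a spectral gap.
On a $d$-dimensional subspace, starting with ground-space fidelity $\gamma$, it attains energy error $\epsilon$ with $O(d^{2}[\Gamma^{-2}\ln(1/\gamma)+(\Gamma\epsilon)^{-1}])$ shots, where $\Gamma$ is the larger of $\epsilon$ and the gap.
This uses only the ancilla-free circuits of exact geodesic transport.
One ancilla, a controlled Pauli operator and one use of the inverse of the fixed part of the circuit lower the factor $d^{2}$ to $d$.
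For adaptive optimizers that treat that fixed part as a black box, we prove matching lower bounds in both settings, including the logarithm.
From a warm start, the entire training thus needs as many shots, up to a constant, as current estimators spend on a single gradient of accuracy $\sqrt{\Gamma\epsilon}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The running time of a variational quantum algorithm (VQA)~\cite{Cerezo2021} is set largely by the number of circuit executions, or \emph{shots}, spent on training.
The quantum natural gradient~\cite{Stokes2020} shortens training by using the metric of the state manifold, but that metric usually has to be measured.
Ferreira-Martins \emph{et al.}~\cite{EGT} removed this cost by taking an amplitude encoder~\cite{Farias2025} as the ansatz, so that the manifold is a sphere with known geodesics.
For $M$ parameters, their \emph{exact geodesic transport with conjugate gradients} (EGT-CG) obtains each gradient from $2M+1$ expectation values, at a cost $62.5\%$ below that of the parameter-shift rule.
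Given exact gradients and a line search, it converges to a stationary point.
Binary-tree ansatze with a diagonal metric followed~\cite{LinLi2026,Picozzi2026}.
For one of them, Lin and Chen~\cite{LinChen2026} use a controlled reflection to obtain all partial derivatives to fixed additive accuracy from $O(\log\log M)$ shots.

These results give the price of one gradient.
They do not say how many gradients are needed, how accurate each must be, or whether the stationary point is a ground state.
Existing finite-shot guarantees for Riemannian VQAs are local~\cite{Qin2026}, and few-shot stochastic gradients have been analyzed under convexity-type assumptions on the landscape~\cite{Sweke2020,Harrow2021}.
Global bounds are available from the bandit literature, where a $d\times d$ quadratic form is optimized from scalar evaluations.
For rank one, $d^{2}/\epsilon^{2}$ evaluations are necessary and sufficient for error $\epsilon$, up to logarithms~\cite{Lattimore2021}.
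For unrestricted rank and no gap, the best bounds we know of are $\tilde O(d^{2}/\epsilon^{4})$~\cite{Huang2021} and $\tilde O(d^{3}/\epsilon^{2})$~\cite{Kotlowski2019,Blanchard2026}.
None of these settles what training costs on a quantum device, where ancillas and general measurements are also allowed.

In this work, we determine that cost up to a constant factor.
We introduce \emph{stochastic geodesic transport} (SGT), in which the outcome of a single shot selects a geodesic and the state moves a prescribed distance along it.
Two circuits can supply the shots.
The \emph{forward} circuit is the one used in Ref.~\cite{EGT}, with a random phase added.
The \emph{echo} circuit is a Hadamard test, as in Ref.~\cite{LinChen2026}, but it needs no inverse encoder.
We show that SGT converges to the ground-state energy of the encoded subspace from any initialization, including degenerate problems and initial states with no ground-space overlap.
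With no gap and no warm start, it needs $O(d^{2}\ln d/\epsilon^{2})$ forward shots or $O(d\ln d/\epsilon^{2})$ echo shots.
A gap or a warm start reduces both counts.

We then show that no black-box optimizer does better in either setting, for any dimension, accuracy, gap and initial fidelity in the range stated below.
In particular, the factor $\ln d$ is unavoidable, and the factor $d$ between the two circuits cannot be recovered by better measurements or post-processing.
Finally, we show that forward shots can be grouped into batches at no asymptotic cost.
The number of parameter updates then depends on $d$ at most logarithmically.
All results are analytical, and we report no simulations or experiments.

\section{Results}
\label{sec:results}

\subsection{Framework}
\label{ssec:framework}

Fix a set $B=\{\ket{j}\}_{j=1}^{d}$ of $n$-qubit computational basis states, and write $M=d-1$.
For any unit vector $\vx\in\mathbb{C}^{d}$, the encoder of Ref.~\cite{Farias2025} prepares $\ket{\psi(\vx)}=\sum_{j}x_{j}\ket{j}$ with $O(d)$ controlled rotations, whose angles $\vth(\vx)$ are known in closed form.
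As proposed in Ref.~\cite{EGT}, the encoder may be followed by a fixed unitary $V$ that is hard to simulate classically.
The choice $V=I$ is also allowed.

We write the Hamiltonian as $H=\sum_{\alpha}c_{\alpha}P_{\alpha}$, with signed Pauli operators $P_{\alpha}$ and $c_{\alpha}\geq0$.
Energies are measured in units in which $\sum_{\alpha}c_{\alpha}=1$.
In other units, the shot counts below are multiplied by $(\sum_\alpha c_\alpha)^{2}$.
The loss is
\begin{align}
\loss(\vx)=\vx^{\dagger}A\vx\,,\qquad A_{jk}=\bra{j}V^{\dagger}HV\ket{k}\,,
\end{align}
with $\norm{A}\leq1$.
The smallest eigenvalue $E_{0}$ of $A$ is the lowest energy that the ansatz can reach.
We call its eigenspace the ground space and allow it to be degenerate.
Let $\err(\vx)=\loss(\vx)-E_{0}$, and let $F(\vx)$ be the squared norm of the projection of $\vx$ onto the ground space.
If $\Delta\geq0$ is a lower bound on the gap above $E_{0}$, then
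\begin{align}
\Delta\,[1-F(\vx)]\leq\err(\vx)\leq2\,[1-F(\vx)]\,.
\label{eq:sandwich}
\end{align}
Setting $\Delta=0$ means that no gap is promised.

The task is the following.
Given $\Delta$, $\epsilon$, $\gamma$ and an initial vector with $F(\vx_{0})\geq\gamma$, return $\vx$ such that $\err(\vx)\leq\epsilon$ with probability at least $2/3$.
Its cost will be expressed through
\begin{align}
\Gamma=\max\{\Delta,\epsilon\}\,,\qquad
\Phi=\frac{\ln(1/\gamma)}{\Gamma^{2}}+\frac{1}{\Gamma\epsilon}\,.
\label{eq:Phi}
\end{align}

With $\Pi_{\vx}=I-\vx\vx^{\dagger}$, the Riemannian gradient of $\loss$ is $2\Pi_{\vx}A\vx$.
The geodesic through $\vx$ with velocity $\vxi\perp\vx$ is
$\expmap_{\vx}(s\vxi)=\cos(s\norm{\vxi})\,\vx+\sin(s\norm{\vxi})\,\vxi/\norm{\vxi}$.

\subsection{VQAs with stochastic geodesic transport}
\label{ssec:sgt}

A \emph{sampler} turns one shot into a tangent vector $\vxi$ at $\vx$.
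Both of our samplers begin by drawing a term $\alpha$ with probability $c_{\alpha}$ and a uniform phase $\phi\in[0,2\pi)$.

The \emph{forward sampler} also draws a vector $\vf_{j}$ uniformly from an orthonormal basis of $\vx^{\perp}$.
It encodes $(\vx+e^{i\phi}\vf_{j})/\sqrt{2}$, applies $V$, and measures $P_{\alpha}$ once, with outcome $s=\pm1$.
It returns
\begin{align}
\vxi=-s\,e^{i\phi}\,\vf_{j}\,.
\label{eq:forward}
\end{align}
For $\phi=0$, this is one of the states that Ref.~\cite{EGT} uses to estimate a gradient component.

The \emph{echo sampler} uses the encoder on $n+1$ qubits to prepare the $2d$-sparse state
\begin{align}
\frac{1}{\sqrt{2}}\Big(\ket{0}\otimes\frac{e^{i\phi}}{\sqrt{d}}\sum_{j=1}^{d}\ket{j}+\ket{1}\otimes\ket{\psi(\vx)}\Big)\,.
\label{eq:echo_state}
\end{align}
It applies $V$, then $P_{\alpha}$ controlled on the ancilla, then $V^{\dagger}$.
The ancilla is measured in the $X$ basis, with outcome $s=\pm1$, and the other qubits in the computational basis.
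If they are found in $\ket{j}\in B$, it returns
\begin{align}
\vxi=-s\,e^{i\phi}\,\Pi_{\vx}\ve_{j}\,,
\label{eq:echo}
\end{align}
where $\ve_{j}$ is the $j$th standard basis vector.
Otherwise it returns $\vxi=0$.

For both samplers, $\EE[\vxi]=-\Pi_{\vx}A\vx/(2\sqrt{D})$ (see App.~\ref{app:samplers}), where
\begin{align}
D=M^{2}\ \ \text{(forward)}\,,\qquad D=d\ \ \text{(echo)}\,.
\end{align}
Given a learning rate $\eta$, set $\sigma=\eta/\sqrt{D}$.
The SGT update is
\begin{align}
\vx_{t+1}=\expmap_{\vx_{t}}(s_{t}\vxi_{t})=\frac{\vx_{t}+\sigma\vxi_{t}}{\norm{\vx_{t}+\sigma\vxi_{t}}}\,,
\label{eq:update}
\end{align}
where $s_{t}\norm{\vxi_{t}}=\arctan(\sigma\norm{\vxi_{t}})$, and $\vx_{t+1}=\vx_t$ if $\vxi_t=0$.
The new circuit parameters are $\vth(\vx_{t+1})$.
In the batched version, $\vxi_{t}$ is the sum of $b$ independent samples taken at $\vx_{t}$.
We call one update an \emph{epoch}.

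Equation~\eqref{eq:update} is related to Oja's iteration~\cite{Oja1982} and to self-guided tomography~\cite{Ferrie2014}.
Near-optimal analyses of Oja's iteration are known for streams of independent random matrices~\cite{Jain2016,AllenZhu2017,Gu2026}.
Here the directions are instead generated at the current iterate, and we analyze them by a different route.
A shot is an interference experiment, so the distribution of the phase of $\vxi$ has only a constant term and a first harmonic.
This lets us average the logarithm of the ground-state overlap over that phase in closed form.
Since $\ln|z|$ is subharmonic in the complex plane, shot noise lowers this average only through the normalization in Eq.~\eqref{eq:update}.
The argument applies equally near and far from the ground space.

\subsection{Shot complexity}
\label{ssec:complexity}

\subsubsection{Convergence to the ground space}

With one shot per epoch and $\eta<1/4$, we show in App.~\ref{app:single} that
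\begin{align}
\frac{1}{T}\sum_{t=0}^{T-1}\EE[\err(\vx_{t})]\leq\frac{1}{1-4\eta}\Big(\eta+\frac{D\Lambda_{0}}{\eta T}\Big)
\label{eq:main_upper}
\end{align}
for every $\vx_{0}$, where
\begin{align}
\Lambda_{0}=\min\big\{\ln[1/F(\vx_{0})],\ \ln(1+D/\eta^{2})\big\}\,.
\label{eq:Lambda0}
\end{align}
Take $\eta=\epsilon/(2+4\epsilon)$ and stop at a uniformly random epoch before $T$.
The expected error is then at most $\epsilon$ once
\begin{align}
T\geq4\,(1+2\epsilon)^{2}\,D\Lambda_{0}/\epsilon^{2}\,.
\end{align}

The bound stays finite when $F(\vx_{0})=0$.
By contrast, exact-gradient iterations, EGT-CG included, remain in the Krylov space of $\vx_{0}$ unless they are re-initialized.
They cannot find a ground state in a symmetry sector that $\vx_{0}$ does not populate.

When a gap is known, repeatedly halving the learning rate (Methods~\ref{ssec:schedule}) solves the task of Sec.~\ref{ssec:framework} with $O(D\Phi)$ shots (App.~\ref{app:total}).
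If no warm start is available, a Haar-random $\vx_{0}$ gives the same result with $\ln(1/\gamma)$ replaced by $1+\ln d$.
With batches of forward shots, the total is still $O(D\Phi)$, and the number of epochs is only
\begin{align}
O\Big(\frac{1}{\Gamma}\ln\frac{\Gamma}{\gamma\epsilon}\Big)\,.
\label{eq:epochs}
\end{align}

\subsubsection{Optimality}

For the lower bounds, we consider optimizers that know $H$ but learn about $V$ only by running circuits.
They may choose each shot using all earlier outcomes and unlimited classical computation.
Only classical information passes from one shot to the next.

A \emph{forward shot} prepares any state in the span of $B$, possibly entangled with ancillas, applies $V$ once, and performs any measurement on all qubits.
This covers parameter-shift rules, grouped Pauli measurements and classical shadows.
A \emph{$K$-call shot} is any circuit that uses $V$ or $V^{\dagger}$, controlled or not, at most $K$ times.
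The echo sampler has $K=2$.

Let $d\geq8$, $1/d\leq\gamma\leq1/2$ and $\Gamma\leq1/16$.
In App.~\ref{app:lower} we prove that the task requires $\Omega(d^{2}\Phi)$ forward shots, or $\Omega(d\,\Phi/K^{2})$ $K$-call shots for $K\leq1/\Gamma$.
Both bounds hold even when $H$ is a single Pauli operator.
Together with the upper bounds, this gives our main result.
The worst-case number of shots needed for training is
\begin{align}
N^{\star}=
\begin{cases}
\Theta(d^{2}\,\Phi)&\text{for forward shots,}\\
\Theta(d\,\Phi)&\text{for any fixed }K\geq2\,,
\end{cases}
\label{eq:main}
\end{align}
and SGT attains it in both cases.
Table~\ref{tab:comparison} compares Eq.~\eqref{eq:main} with earlier results.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ll}
Method & Cost of reaching error $\epsilon$\\
\hline
EGT-CG~\cite{EGT} & no finite-shot bound\\
Hopf backpropagation~\cite{LinChen2026} & bound for one gradient\\
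Noisy power method~\cite{Huang2021} & $\tilde O(d^{2}/\epsilon^{4})$\\
Bandit PCA~\cite{Kotlowski2019,Blanchard2026} & $\tilde O(d^{3}/\epsilon^{2})$\\
SGT, forward & $\Theta(d^{2}\ln d/\epsilon^{2})$\\
SGT, echo & $\Theta(d\ln d/\epsilon^{2})$
\end{tabular}
\end{ruledtabular}
\caption{\textbf{Total training cost with no gap and no warm start.}
The third and fourth rows count scalar evaluations of a real quadratic form of unrestricted rank.
The fourth is the full-rank regret bound, converted to a final error.
The last two rows count shots and have matching lower bounds.}
\label{tab:comparison}
\end{table}

Equation~\eqref{eq:main} can also be compared with the cost of one gradient.
The estimators of Refs.~\cite{EGT} and~\cite{LinChen2026} need $O(d^{2}/\delta^{2})$ and $O(d/\delta^{2})$ shots, respectively, to obtain the Riemannian gradient with Euclidean error $\delta$.
For constant $\gamma$ we have $\Phi=O(1/(\Gamma\epsilon))$.
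The complete optimization therefore fits, up to a constant, within the budget for one gradient with $\delta=\sqrt{\Gamma\epsilon}$.

\section{Discussion}
\label{sec:discussion}

We have shown that geodesic optimization of an amplitude encoder does not need accurate gradients.
Moving after every shot reaches the ground space at the lowest cost that a black-box optimizer can achieve.
The two cases of Eq.~\eqref{eq:main} also show which hardware capability matters.
Ancillas and arbitrary measurements give at most a constant-factor gain over single Pauli measurements, whereas undoing $V$ gains a factor $d$.
An advantage from inverses is known for amplitude estimation as well~\cite{Tang2025}.

The lower bounds are worst-case statements about black-box access.
They do not restrict methods that compute $A$ classically, as one can when $V=I$ and $d$ is small.
Nor do they exclude savings on particular Hamiltonians, for example from variance reduction.
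Long coherent circuits can also reduce the total number of calls to $V$, as in quantum algorithms for eigenvectors~\cite{Chen2024}.
We have matched the $K$-call bound only for fixed $K$.

SGT reprograms the encoder for every shot, which is costly on some devices.
Batching removes most of the feedback latency, but not this reprogramming.
We also do not claim fewer epochs than EGT-CG when exact gradients are free, since conjugate directions then give an acceleration that SGT lacks.
It remains open whether $\tilde O(\Gamma^{-1/2})$ epochs are compatible with the optimal number of shots.

\section{Methods}
\label{sec:methods}

\subsection{Sampler/optimizer features}
\label{ssec:features}

\paragraph{Classical cost.}
Let $\vz=\vx+e^{i\arg x_{1}}\ve_{1}$, with $\arg 0=0$, so that $\norm{\vz}^{2}\geq2$.
The reflection $I-2\vz\vz^{\dagger}/\norm{\vz}^{2}$ maps $\ve_{1}$ to a multiple of $\vx$.
Its other columns therefore form an orthonormal basis of $\vx^{\perp}$, and each is computed in $O(d)$ operations.
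Equation~\eqref{eq:update} and the map $\vth(\vx)$ have the same cost.
The metric is never inverted, so coordinate singularities need no special treatment.

\paragraph{Real amplitudes.}
If $A$ is real, the forward sampler can run on the real encoder with $M$ parameters used in Ref.~\cite{EGT}.
For a unit vector $\vz=\vz_{1}+i\vz_{2}$ with real $\vz_{1},\vz_{2}$, we have $\vz^{\dagger}A\vz=\vz_{1}^{T}A\vz_{1}+\vz_{2}^{T}A\vz_{2}$.
Encoding $\vz_{k}/\norm{\vz_{k}}$ with probability $\norm{\vz_{k}}^{2}$ thus gives the binary outcome $s$ the same distribution as encoding $\vz$.
Complex numbers then appear only on the classical computer.
At the end, the larger of the real and imaginary parts of $\vx$, once normalized, has error at most $2\err(\vx)$.

\paragraph{Depolarizing noise.}
Suppose that, with known probability $1-f$, the outcome of a forward shot is replaced by one that is independent of $\phi$.
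Global depolarizing noise has this effect.
Then Eq.~\eqref{eq:law} below still holds, with $D=M^{2}/f^{2}$.
The amplitudes converge to the noiseless optimum with $1/f^{2}$ times as many shots.

\subsection{Learning-rate schedule}
\label{ssec:schedule}

Let $\epsilon_{r}=2^{-r}\Gamma/24$, and let $r^{\star}$ be the least $r\geq0$ with $\epsilon_{r}\leq\epsilon/6$.
Note that $r^{\star}=0$ unless $\Delta>4\epsilon$.
We run stages $r=0,\dots,r^{\star}$ with learning rates $\eta_{r}=\epsilon_{r}/8$.
The batch size is either $b_{r}=1$ or, for the forward sampler, $b_{r}=\lfloor D/(28\eta_{r})\rfloor$.
With $h_{r}=b_{r}\eta_{r}/D$, set
\begin{align}
T_{0}=\Big\lceil\frac{8\ln(1/\gamma)}{h_{0}\epsilon_{0}}\Big\rceil\,,\qquad
T_{r}=\Big\lceil\frac{32}{h_{r}\Delta}\Big\rceil\ \ (r\geq1)\,.
\label{eq:schedule}
\end{align}
Stage $r$ runs for a number of epochs drawn uniformly from $\{0,\dots,T_{r}-1\}$.
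Its last iterate $\vz_{r}$ starts the next stage, and $\vz_{r^{\star}}$ is the output.

\onecolumngrid
\appendix

\section{Distribution of the sampled directions}
\label{app:samplers}

This appendix derives the one property of the samplers that the convergence proofs use.

\begin{lemma}\label{lem:law}
For each sampler, there is an orthonormal family $\{\vf_{j}\}$ whose span contains $\vx^{\perp}$, and there are numbers $q_{j}\geq1/(2D)$, such that $\vxi=e^{i\vartheta}\Pi_{\vx}\vf_{j}$ with
\begin{align}
\Pr(j,d\vartheta)=\Big[q_{j}-D^{-1/2}\re\big(e^{-i\vartheta}\,\vf_{j}^{\dagger}A\vx\big)\Big]\frac{d\vartheta}{2\pi}\,,
\label{eq:law}
\end{align}
and $\vxi=0$ with the remaining probability $1-\sum_{j}q_{j}$.
Consequently,
\begin{align}
\norm{\vxi}\leq1\,,\qquad
\EE[\vxi]=-\frac{\Pi_{\vx}A\vx}{2\sqrt{D}}\,,\qquad
\EE[\vxi\vxi^{\dagger}]\succeq\frac{\Pi_{\vx}}{2D}\,.
\label{eq:moments}
\end{align}
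For the forward sampler, $\EE[\vxi\vxi^{\dagger}]=\Pi_{\vx}/M$.
\end{lemma}

\begin{proof}
Define $\vartheta$ by $e^{i\vartheta}=-se^{i\phi}$.
Each value of $\vartheta$ arises from $(s,\phi)=(-1,\vartheta)$ and from $(s,\phi)=(+1,\vartheta+\pi)$.

For the forward sampler, put $y_{j}=\vf_{j}^{\dagger}A\vx$ and $\ell_{j}=[\loss(\vx)+\loss(\vf_{j})]/2$.
Averaging over $\alpha$ gives $\Pr(s|j,\phi)=\frac12\{1+s[\ell_{j}+\re(e^{-i\phi}y_{j})]\}$.
The two contributions to $\vartheta$ add up to $1-\re(e^{-i\vartheta}y_{j})$.
Multiplying by $\Pr(j)=1/M$ gives Eq.~\eqref{eq:law} with $q_{j}=1/M$ and $D=M^{2}$.

For the echo sampler, take $\vf_{j}=\ve_{j}$ and put $y_{\alpha j}=\bra{j}V^{\dagger}P_{\alpha}V\ket{\psi(\vx)}$.
The first branch of Eq.~\eqref{eq:echo_state} is unchanged by the circuit, so
\begin{align*}
\Pr(s,j|\alpha,\phi)=\tfrac14\big|e^{i\phi}/\sqrt{d}+s\,y_{\alpha j}\big|^{2}=\tfrac14\big|e^{i\vartheta}/\sqrt{d}-y_{\alpha j}\big|^{2}\,.
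\end{align*}
We add the two contributions and use $\sum_{\alpha}c_{\alpha}y_{\alpha j}=(A\vx)_{j}$.
This gives Eq.~\eqref{eq:law} with $D=d$ and $q_{j}=1/(2d)+\frac12\sum_{\alpha}c_{\alpha}|y_{\alpha j}|^{2}$.

Equation~\eqref{eq:moments} follows from $\int e^{i\vartheta}\re(e^{-i\vartheta}y)\,d\vartheta/2\pi=y/2$ and $\Pi_{\vx}\sum_{j}\vf_{j}\vf_{j}^{\dagger}=\Pi_{\vx}$.
\end{proof}

\section{Convergence with one shot per epoch}
\label{app:single}

Here we prove Eq.~\eqref{eq:main_upper}.
For $\nu>0$, we measure progress by the potential
\begin{align}
\Lambda_{\nu}(\vx)=\ln\frac{1+\nu}{F(\vx)+\nu}\,,\qquad
0\leq\Lambda_{\nu}(\vx)\leq\min\big\{\ln[1/F(\vx)],\ \ln(1+1/\nu)\big\}\,.
\label{eq:potential}
\end{align}
The main step is a scalar inequality.
It says that, for a phase distribution with only a first harmonic, the terms beyond first order can only increase the regularized logarithm.

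\begin{lemma}\label{lem:scalar}
Let $\zeta=\delta_{j}e^{i\vartheta}$ with $\Pr(j,d\vartheta)=[q_{j}+\re(e^{-i\vartheta}z_{j})]\,d\vartheta/2\pi$, and let $\zeta=0$ with the remaining probability.
Assume $|\delta_{j}|^{2}\leq\nu$ for all $j$.
Then, for every $m\in\mathbb{C}$ and with $S=|m|^{2}+\nu$,
\begin{align}
\EE\Big[\ln\frac{|m+\zeta|^{2}+\nu}{S}\Big]\geq\frac{2\re(\bar m\,\EE[\zeta])}{S}+\frac{\nu\,\EE[|\zeta|^{2}]}{4S^{2}}\,.
\label{eq:scalar}
\end{align}
\end{lemma}

\begin{proof}
The event $\zeta=0$ contributes nothing to either side.
Fix $j$ and drop the index.
Let $Q$ be the larger root of
\begin{align}
(Q-S)(Q-|\delta|^{2})=\nu|\delta|^{2}\,.
\label{eq:root}
\end{align}
Since $|\delta|^{2}\leq\nu\leq S$, we have $S\leq Q\leq S+|\delta|^{2}\leq2S$.
In particular $Q-|\delta|^{2}\leq S$, so Eq.~\eqref{eq:root} gives
\begin{align}
\frac{Q-S}{Q}\geq\frac{\nu|\delta|^{2}}{2S^{2}}\,.
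\label{eq:root_bound}
\end{align}
Equation~\eqref{eq:root} is equivalent to $Q+|m\delta|^{2}/Q=S+|\delta|^{2}$.
Hence
\begin{align*}
|m+\delta e^{i\vartheta}|^{2}+\nu=Q\,\big|1+\bar m\delta e^{i\vartheta}/Q\big|^{2}\,.
\end{align*}
Because $|m\delta|\leq|m|\sqrt{\nu}\leq S/2$, we may expand
\begin{align*}
\ln\big|1+\bar m\delta e^{i\vartheta}/Q\big|^{2}=2\re\sum_{k\geq1}\frac{(-1)^{k+1}}{k}\Big(\frac{\bar m\delta}{Q}\Big)^{k}e^{ik\vartheta}\,.
\end{align*}
Only $k=1$ survives integration against the phase distribution.
With $p=\re(\bar m\delta z)$, the contribution of $j$ to the left side of Eq.~\eqref{eq:scalar} is therefore exactly $q\ln(Q/S)+p/Q$.

The phase density is nonnegative, so $|z|\leq q$ and $|p|\leq qS/2$.
Using $\ln(Q/S)\geq(Q-S)/Q$ and then Eq.~\eqref{eq:root_bound},
\begin{align*}
q\ln\frac{Q}{S}+\frac{p}{Q}\geq\frac{p}{S}+\Big(q-\frac{p}{S}\Big)\frac{Q-S}{Q}\geq\frac{p}{S}+\frac{q\,\nu|\delta|^{2}}{4S^{2}}\,.
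\end{align*}
To finish, sum over $j$ and note that $\EE[\zeta]=\frac12\sum_{j}\delta_{j}z_{j}$ and $\EE[|\zeta|^{2}]=\sum_{j}q_{j}|\delta_{j}|^{2}$.
\end{proof}

\begin{theorem}\label{thm:single}
Let $\vx'$ be obtained from $\vx$ by Eq.~\eqref{eq:update} with one shot of either sampler, and let $\nu=\sigma^{2}=\eta^{2}/D$.
Then
\begin{align}
\EE[\Lambda_{\nu}(\vx')]\leq\Lambda_{\nu}(\vx)-\frac{\eta}{D}\big[(1-4\eta)\,\err(\vx)-\eta\big]\,.
\label{eq:drift}
\end{align}
In particular, Eq.~\eqref{eq:main_upper} holds for $0<\eta<1/4$.
\end{theorem}

\begin{proof}
Write $\err=\err(\vx)$ and $F=F(\vx)$.
Let $\vu$ be a unit vector in the ground space with $|\vu^{\dagger}\vx|^{2}=F$, and set $m=\vu^{\dagger}\vx$ and $\zeta=\sigma\,\vu^{\dagger}\vxi$.
Since $F(\vx')\geq|\vu^{\dagger}\vx'|^{2}$ and $\norm{\vx+\sigma\vxi}^{2}=1+\sigma^{2}\norm{\vxi}^{2}\geq1$,
\begin{align}
\Lambda_{\nu}(\vx)-\Lambda_{\nu}(\vx')\geq\ln\frac{|m+\zeta|^{2}+\nu}{|m|^{2}+\nu}-\sigma^{2}\norm{\vxi}^{2}\,.
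\label{eq:one_step}
\end{align}
We have $\vu^{\dagger}\Pi_{\vx}A\vx=-\err m$ and $\vu^{\dagger}\Pi_{\vx}\vu=1-F$.
Equations~\eqref{eq:moments} and~\eqref{eq:sandwich} then give
\begin{align}
2\,\EE[\zeta]=\frac{\eta}{D}\,\err\,m\,,\qquad
\EE[|\zeta|^{2}]\geq\frac{\sigma^{2}(1-F)}{2D}\geq\frac{\nu\,\err}{4D}\,.
\label{eq:zeta}
\end{align}
By Lemma~\ref{lem:law}, $\zeta$ satisfies the hypotheses of Lemma~\ref{lem:scalar}.
Put $\beta=\nu/S$, so that $|m|^{2}/S=1-\beta$.
The expectation of the logarithm in Eq.~\eqref{eq:one_step} is at least
\begin{align*}
\frac{\err}{D}\Big[\eta(1-\beta)+\frac{\beta^{2}}{16}\Big]\geq\frac{\err}{D}\,(\eta-4\eta^{2})\,,
\end{align*}
where we minimized over $\beta$.
Together with $\sigma^{2}\norm{\vxi}^{2}\leq\eta^{2}/D$, this proves Eq.~\eqref{eq:drift}.
Summing Eq.~\eqref{eq:drift} over $t<T$ and using Eq.~\eqref{eq:potential} gives Eq.~\eqref{eq:main_upper}.
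\end{proof}

\section{Convergence with batches}
\label{app:batch}

We now extend Theorem~\ref{thm:single} to epochs made of $b$ forward shots.
The idea is to add the shots to the overlap one at a time and to control how far the partial sums stray from their mean.

\begin{theorem}\label{thm:batch}
Let $\vx'$ be obtained from $\vx$ by Eq.~\eqref{eq:update}, with $\vxi$ the sum of $b$ independent forward samples.
Let $h=b\eta/D$ and $\nu=\sigma^{2}(1+b/M)$.
If $\eta\leq1/28$ and $h\leq1/28$, then
\begin{align}
\EE[\Lambda_{\nu}(\vx')]\leq\Lambda_{\nu}(\vx)-h\big[\err(\vx)/4-\eta\big]\,.
\label{eq:drift_batch}
\end{align}
\end{theorem}

\begin{proof}
Keep the notation of the previous proof and set $\tau=\eta/D$.
Equation~\eqref{eq:one_step} still holds, with $\zeta=\zeta_{1}+\dots+\zeta_{b}$.
For its last term, use $\norm{\Pi_{\vx}A\vx}^{2}\leq\vx^{\dagger}(A-E_{0})^{2}\vx\leq2\err$ to obtain
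\begin{align}
\sigma^{2}\,\EE[\norm{\vxi}^{2}]\leq\sigma^{2}\Big(b+\frac{b^{2}}{4D}\norm{\Pi_{\vx}A\vx}^{2}\Big)\leq h\eta+\frac{h^{2}\err}{2}\,.
\label{eq:batch_norm}
\end{align}
If $F=1$, then $\err=0$ and $\zeta=0$, and the claim follows.
Assume $F<1$, so that $v=\EE[|\zeta_{i}|^{2}]=\sigma^{2}(1-F)/M$ is positive.

For $0\leq i<b$, write
\begin{align*}
m_{i}=m+\zeta_{1}+\dots+\zeta_{i}=\mu_{i}m+\Xi_{i}\,,\qquad\mu_{i}=1+i\tau\err/2\in[1,1+h]\,.
\end{align*}
By Eq.~\eqref{eq:zeta}, $\Xi_{i}$ is a sum of $i$ independent centered variables, each of modulus at most $2\sigma$ and variance at most $v$.
Since $bv+\sigma^{2}\leq\nu$, we have $\EE[|\Xi_{i}|^{2}]\leq\nu$ and $\EE[|\Xi_{i}|^{4}]\leq3(bv)^{2}+4\sigma^{2}bv\leq3\nu^{2}$.
Hence $\EE[(\nu+|\Xi_{i}|^{2})^{2}]\leq6\nu^{2}$.

Let $S_{i}=|m_{i}|^{2}+\nu$, including $i=b$.
Observe that
\begin{align*}
\mu_{i}\re(\bar m_{i}m)=|m_{i}|^{2}-\re(\bar m_{i}\Xi_{i})\geq\tfrac12\big(S_{i}-\nu-|\Xi_{i}|^{2}\big)\,.
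\end{align*}
Apply Lemma~\ref{lem:scalar} to $m_{i}$ and $\zeta_{i+1}$, conditionally on the first $i$ shots:
\begin{align*}
\EE\Big[\ln\frac{S_{i+1}}{S_{i}}\,\Big|\,\zeta_{1},\dots,\zeta_{i}\Big]
\geq\frac{\tau\err}{2\mu_{i}}-\frac{\tau\err(\nu+|\Xi_{i}|^{2})}{2S_{i}}+\frac{\nu v}{4S_{i}^{2}}
\geq\frac{\tau\err(1-h)}{2}-\frac{\tau^{2}\err^{2}(\nu+|\Xi_{i}|^{2})^{2}}{4\nu v}\,.
\end{align*}
The second inequality minimizes over $1/S_{i}$.
The expectation of the last fraction is at most
\begin{align*}
\frac{3\tau^{2}\err^{2}\nu}{2v}=\frac{3\tau^{2}\err^{2}(M+b)}{2(1-F)}\leq3\tau\err\,(\eta+h)\,,
\end{align*}
by Eq.~\eqref{eq:sandwich} and $\tau M\leq\eta$.
Summing over $i$ and subtracting Eq.~\eqref{eq:batch_norm}, we find
\begin{align*}
\Lambda_{\nu}(\vx)-\EE[\Lambda_{\nu}(\vx')]\geq h\big[(\tfrac12-4h-3\eta)\,\err-\eta\big]\,.
\end{align*}
The coefficient of $\err$ in the bracket is at least $1/4$.
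\end{proof}

\section{Total number of shots}
\label{app:total}

In this appendix, we apply the two drift inequalities to the schedule of Methods~\ref{ssec:schedule}.

\begin{theorem}\label{thm:total}
Let $\Gamma\leq1$ and $\gamma\leq1/2$, and let $\vx_{0}$ be a possibly random vector with $\EE[\ln(1/F(\vx_{0}))]\leq\ln(1/\gamma)$.
Then $\err(\vz_{r^{\star}})\leq\epsilon$ with probability at least $2/3$, and the schedule uses $O(D\Phi)$ shots.
With batches, the number of epochs is given by Eq.~\eqref{eq:epochs}.
A Haar-random $\vx_{0}$ satisfies the hypothesis with $\ln(1/\gamma)=1+\ln d$.
\end{theorem}

\begin{proof}
Every stage has $\eta_{r}\leq1/28$, and the batched stages have $1/56\leq h_{r}\leq1/28$.
So Eq.~\eqref{eq:drift_batch} holds in every stage, by Theorem~\ref{thm:batch} or, for $b_{r}=1$, by Theorem~\ref{thm:single}.
Summing it over a stage that starts at $\vx$ and using Eq.~\eqref{eq:potential},
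\begin{align}
\EE[\err(\vz_{r})\,|\,\vx]\leq\frac{\epsilon_{r}}{2}+\frac{4\ln[1/F(\vx)]}{h_{r}T_{r}}\,.
\label{eq:stage}
\end{align}
For $r=0$, this gives $\EE[\err(\vz_{0})]\leq\epsilon_{0}$.

Later stages occur only if $\Gamma=\Delta$.
If $\err(\vz_{r-1})\leq\Delta/2$, then $F(\vz_{r-1})\geq1/2$ by Eq.~\eqref{eq:sandwich}.
In that case $\ln(1/F)\leq2(1-F)\leq2\err(\vz_{r-1})/\Delta$, and Eq.~\eqref{eq:stage} becomes
\begin{align*}
\EE[\err(\vz_{r})\,|\,\vz_{r-1}]\leq\epsilon_{r}/2+\err(\vz_{r-1})/4\,.
\end{align*}
Let $G_{r}$ be the event that $\err(\vz_{k})\leq\Delta/2$ for all $k<r$.
By induction, $\EE[\err(\vz_{r})1_{G_{r}}]\leq\epsilon_{r}$.
Markov's inequality then bounds the probability that $G_{r^{\star}}$ fails by $\sum_{r<r^{\star}}2\epsilon_{r}/\Delta\leq1/6$.
It also bounds the probability that $G_{r^{\star}}$ holds and $\err(\vz_{r^{\star}})>\epsilon$ by $\epsilon_{r^{\star}}/\epsilon\leq1/6$.

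Stage $r$ uses at most $b_{r}T_{r}$ shots, and $b_{r}/h_{r}=8D/\epsilon_{r}$.
Stage $0$ therefore uses $O(D\ln(1/\gamma)/\Gamma^{2})$ shots, and stage $r\geq1$ uses $O(D/(\Delta\epsilon_{r}))$.
If $r^{\star}\geq1$, then $\epsilon_{r^{\star}}>\epsilon/12$, so the geometric sum over $r\geq1$ is $O(D/(\Gamma\epsilon))$.
With batches, $T_{0}=O(\ln(1/\gamma)/\Gamma)$ and $T_{r}=O(1/\Gamma)$, while $r^{\star}\leq\log_{2}(\Gamma/\epsilon)$.
This gives Eq.~\eqref{eq:epochs}.

Finally, for Haar-random $\vx_{0}$ and a fixed unit vector $\vu$ in the ground space, $|\vu^{\dagger}\vx_{0}|^{2}$ has the $\mathrm{Beta}(1,d-1)$ distribution.
Its negative logarithm has mean $\sum_{k=1}^{d-1}1/k\leq1+\ln d$.
\end{proof}

\section{Lower bounds}
\label{app:lower}

In this appendix, we show that the shot counts of Theorem~\ref{thm:total} cannot be improved.
The information gained from a shot turns out to be proportional to the overlap of its input with the ground state.
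That overlap is in turn limited by the information already gained, so information grows at most geometrically.
Recursions of this type were developed for classical query problems in Refs.~\cite{Simchowitz2018,Rajaraman2024}.
Bounding mutual information by Fisher information through a logarithmic Sobolev inequality follows Ref.~\cite{Aras2019}.
The use of permanents to handle adaptive measurements follows Ref.~\cite{CCHL2021}.
As usual, measurements have finitely many outcomes.

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ with the following property.
Let $d\geq8$, $1/d\leq\gamma\leq1/2$ and $\Gamma\leq1/16$, let $n$ be sufficiently large, and let $H=Z_{1}$.
Suppose that an optimizer uses at most $N$ shots.
Suppose also that it returns $\vx$ with $\err(\vx)\leq\epsilon$, with probability at least $2/3$, for every $V$ such that $A$ has gap at least $\Delta$ and $F(\ve_{1})\geq\gamma$.
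\begin{enumerate}
\item[(i)] If it uses forward shots, then $N\geq c\,d^{2}\Phi$.
\item[(ii)] If it uses $K$-call shots with $K\leq1/\Gamma$, then $N\geq c\,d\,\Phi/K^{2}$.
\end{enumerate}
\end{theorem}

The proof uses three standard inequalities.
\begin{enumerate}
\item[(a)] For the uniform measure on the unit sphere $\mathbb{S}^{M-1}\subset\mathbb{R}^{M}$ and smooth $f$, we have $\Ent(f^{2})\leq\frac{2}{M-1}\EE[\norm{\nabla f}^{2}]$~\cite{Mueller1982}.
Here $\Ent(p)=\EE[p\ln p]-\EE[p]\ln\EE[p]$.
\item[(b)] For random variables $W,Y$ and a bounded function $f$, we have $\EE[f(W,Y)]\leq I(W;Y)+\ln\EE[e^{f(W',Y)}]$, where $W'$ is an independent copy of $W$.
This is the Donsker--Varadhan inequality.
\item[(c)] The permanent of a positive semidefinite matrix is at least the product of its diagonal entries~\cite{Marcus1963}.
\end{enumerate}

\begin{proof}
We proceed in six steps.

\medskip
\noindent\textbf{Hard instances:}
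Call the first qubit the flag, and the other qubits, of dimension $L=2^{n-1}$, the label.
After a known permutation of the basis, $B=\{\ket{0}\ket{j}\}_{j=1}^{d}$.
Fix $a\in[\gamma,1)$, to be chosen at the end.
Let $\vw$ be uniform on the unit sphere of the real span of $\ve_{2},\dots,\ve_{d}$, and put
\begin{align}
\vu=\sqrt{a}\,\ve_{1}+\sqrt{1-a}\,\vw\,,\qquad
V_{\vw}=\exp(-i\omega\,Y\otimes\vu\vu^{T})\,(\mathrm{Had}\otimes I)\,,\qquad
\sin2\omega=g=8\Gamma\,,
\end{align}
where $\mathrm{Had}$ is the Hadamard gate and $0<\omega\leq g\leq1/2$.
Labeling the flag states by the eigenvalue $s=\pm1$ of $Z_{1}$, we have
\begin{align}
V_{\vw}\ket{0}\otimes\vx=\sum_{s}\ket{s}\otimes\sqrt{(I+sA)/2}\;\vx\,,\qquad A=-g\,\vu\vu^{T}\,.
\label{eq:instance}
\end{align}
The gap is $g\geq\Delta$ and $F(\ve_{1})=a\geq\gamma$, so these instances are admissible.

We bound the success probability averaged over instances, so we may assume that the optimizer is deterministic.
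By adding ancillas and refining measurements, we may also assume that input states are pure and measurement operators have rank one.

For a shot with outcome distribution $p(y|\vw)$, let $J=\sum_{y}\norm{\nabla p}^{2}/p$ be the trace of its Fisher information, with $\nabla$ the gradient on the sphere of $\vw$.
The next three steps reduce both cases to shots that satisfy
\begin{align}
J\leq C\,(1-a)\,\big(\vu^{T}\rho\,\vu+1/M\big)\,.
\label{eq:fisher}
\end{align}
Here $\rho\succeq0$ has $\Tr\rho\leq1$ and depends only on earlier outcomes.
The constant is $C=8g^{2}$ in case (i) and $C=324K^{2}g^{2}M$ in case (ii).

\medskip
\noindent\textbf{Hiding the label in case (i):}
Follow $V_{\vw}$ by $\sum_{s}\ket{s}\bra{s}\otimes R_{s}$, where $R_{+}$ and $R_{-}$ are independent Haar-random unitaries that stay fixed during the optimization.
This commutes with $Z_{1}$ and leaves $A$ unchanged.
Only the first $d$ columns of $R_{s}$ matter, and we use the same symbol for that $L\times d$ isometry.

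Fix $\vw$.
The probability of a full sequence of outcomes $\mathbf{y}$ is $p(\mathbf{y}|R)=\prod_{t=1}^{N}|\ell_{t}(R)|^{2}$, where each $\ell_{t}$ is a complex linear form in the entries of $R_{\pm}$ determined by $\mathbf{y}$.
Let $G_{\pm}$ be $L\times d$ matrices of independent centered complex Gaussians with variance $1/L$.
By Wick's formula and (c),
\begin{align}
\EE[p(\mathbf{y}|G)]=\operatorname{per}\Big(\EE\big[\ell_{t}(G)\overline{\ell_{t'}(G)}\big]\Big)_{t,t'}\geq\prod_{t=1}^{N}\EE[|\ell_{t}(G)|^{2}]=:p^{0}(\mathbf{y})\,.
\label{eq:permanent}
\end{align}
The right side is a probability distribution.
It describes the \emph{dephased experiment}, in which, after each call to $V_{\vw}$, the flag is measured and the label is replaced by the maximally mixed state.

Couple the two ensembles by the polar decomposition $G_{s}=R_{s}(G_{s}^{\dagger}G_{s})^{1/2}$, and let $\kappa=\max_{s}\norm{(G_{s}^{\dagger}G_{s})^{1/2}-I}$.
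In one shot, replacing $R$ by $G$ changes the output vector by at most $\kappa$ in norm.
It therefore changes the outcome weights by at most $(1+\kappa)^{2}-1$ in $\ell_{1}$ norm.
Replacing one shot at a time gives
\begin{align*}
\sum_{\mathbf{y}}\big|p(\mathbf{y}|G)-p(\mathbf{y}|R)\big|\leq(1+\kappa)^{2N}-1\,.
\end{align*}
For fixed $d$, all moments of $\kappa$ vanish as $L\to\infty$, because $\kappa\leq\max_s\norm{G_{s}^{\dagger}G_{s}-I}$.
By Eq.~\eqref{eq:permanent}, the total variation distance between $p^{0}$ and $\EE[p(\cdot|R)]$ is at most $\EE[(1+\kappa)^{2N}-1]$.
This tends to zero, uniformly in $\vw$ and in the optimizer.
We may assume $N\leq d^{2}\Phi$, so for large $n$ the optimizer succeeds with probability at least $3/5$ in the dephased experiment.
We use that experiment from now on.

\medskip
\noindent\textbf{Fisher information of a forward shot:}
Reveal the flag outcome $s$ to the optimizer, which can only increase $J$.
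Let $\chi$ be the input state of label and ancillas, and let $\rho$ be its label marginal.
Given $s$, the final measurement reduces to a measurement $\{E_{y|s}\}$ on the ancillas.
By Eq.~\eqref{eq:instance},
\begin{align*}
p(s,y|\vw)=\tfrac12\big(\Tr\varsigma_{sy}-s\,g\,\vu^{T}\varsigma_{sy}\vu\big)\,,\qquad
\varsigma_{sy}=\Tr_{\mathrm{anc}}\big[E_{y|s}^{1/2}\chi\chi^{\dagger}E_{y|s}^{1/2}\big]\succeq0\,,\qquad
\sum_{y}\varsigma_{sy}=\rho\,.
\end{align*}
Since $g\leq1/2$, we have $p\geq\frac14\Tr\varsigma_{sy}$.
Moreover,
\begin{align*}
\norm{\nabla p}^{2}\leq g^{2}(1-a)\norm{\varsigma_{sy}\vu}^{2}\leq g^{2}(1-a)\,(\Tr\varsigma_{sy})\;\vu^{T}\varsigma_{sy}\vu\,.
\end{align*}
Summing the ratio over $s$ and $y$ gives $J\leq8g^{2}(1-a)\,\vu^{T}\rho\,\vu$, which implies Eq.~\eqref{eq:fisher}.

\medskip
\noindent\textbf{Fisher information of a $K$-call shot:}
In case (ii) we use $V_{\vw}$ itself and defer all measurements to the end of the shot.
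Up to known gates, the $k$th call is a unitary $I+C_{k}\otimes\vu\vu^{T}$.
Here $C_{k}$ acts on the flag and any control qubits, and $\norm{C_{k}}\leq\omega$.
Let $\chi_{k}$ be the state just before this unitary, and let $\Psi$ be the final state.
We write $\vu^{T}\chi_{k}$ for the partial inner product over the label.

Let $\mathbf{t}_{1},\dots,\mathbf{t}_{M-1}$ be an orthonormal basis of the tangent space at $\vw$.
These vectors are orthogonal to $\vu$, and $\partial_{i}(\vu\vu^{T})=\sqrt{1-a}\,(\mathbf{t}_{i}\vu^{T}+\vu\mathbf{t}_{i}^{T})$.
Hence
\begin{align*}
\sum_{i}\norm{\partial_{i}(\vu\vu^{T})\chi_{k}}^{2}\leq(1-a)\big(M\norm{\vu^{T}\chi_{k}}^{2}+1\big)\,.
\end{align*}
For any measurement operator $E$, we have $|\partial_{i}p|\leq2\sqrt{p}\,\norm{E^{1/2}\partial_{i}\Psi}$, so $J\leq4\sum_{i}\norm{\partial_{i}\Psi}^{2}$.
The product rule and the Cauchy--Schwarz inequality then give
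\begin{align*}
J\leq4\omega^{2}(1-a)\,K\sum_{k=1}^{K}\big(M\norm{\vu^{T}\chi_{k}}^{2}+1\big)\,.
\end{align*}
Let $\chi_{k}^{0}$ be the corresponding states when all $C_{k}$ are set to zero.
They do not depend on $\vw$.
Replacing the calls one at a time, as in Ref.~\cite{BBBV1997}, gives $\norm{\chi_{k}-\chi_{k}^{0}}\leq\omega\sum_{l<k}\norm{\vu^{T}\chi_{l}^{0}}$.
Therefore
\begin{align*}
\sum_{k}\norm{\vu^{T}\chi_{k}}^{2}\leq(1+K\omega)^{2}\sum_{k}\norm{\vu^{T}\chi_{k}^{0}}^{2}=(1+K\omega)^{2}K\,\vu^{T}\rho\,\vu\,,
\end{align*}
where $\rho$ is the average of the label marginals of the $\chi_{k}^{0}$.
Since $\omega\leq g$ and $K\omega\leq8$, Eq.~\eqref{eq:fisher} follows.

\medskip
\noindent\textbf{Growth of information:}
Let $I_{t}$ be the mutual information between $\vw$ and the first $t$ outcomes, so that $I_{t}=\sum_{\mathbf{y}}\Ent(p(\mathbf{y}|\cdot))$.
Each $p(\mathbf{y}|\vw)$ is a polynomial in $\vw$.
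It is thus either identically zero or positive almost everywhere on the sphere.
Apply (a) to $f=\sqrt{p(\mathbf{y}|\cdot)+\delta}$, let $\delta\to0$, and sum over $\mathbf{y}$.
The score of each shot has zero mean given the earlier outcomes, so the Fisher informations of the shots add.
We obtain
\begin{align}
I_{t}\leq\frac{1}{2(M-1)}\sum_{k=1}^{t}\EE[J_{k}]\,.
\label{eq:info_fisher}
\end{align}

Next, the even moments of $\sqrt{M}$ times a coordinate of $\vw$ are at most those of a standard Gaussian.
Hence $\EE[\exp(M(\mathbf{t}^{T}\vw)^{2}/4)]\leq\sqrt{2}$ for every real $\mathbf{t}$ with $\norm{\mathbf{t}}\leq1$.
By convexity, $\EE[\exp(M\vw^{T}\rho\,\vw/4)]\leq\sqrt{2}$ for every fixed $\rho\succeq0$ with $\Tr\rho\leq1$.
If $\rho$ depends on the first $t$ outcomes, (b) therefore gives
\begin{align}
\EE[\vw^{T}\rho\,\vw]\leq\frac{4I_{t}+2\ln2}{M}\,.
\label{eq:overlap}
\end{align}

Define $\lambda_{t}=2a+(8I_{t}+4)/M$.
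Since $\vu^{T}\rho\,\vu\leq2a+2\vw^{T}\rho\,\vw$, Eqs.~\eqref{eq:fisher} and~\eqref{eq:overlap} give $\EE[J_{k}]\leq C(1-a)\lambda_{k-1}$.
Inserting this into Eq.~\eqref{eq:info_fisher} and using induction on $t$,
\begin{align}
\lambda_{t}\leq\lambda_{0}+\frac{4C(1-a)}{M(M-1)}\sum_{k=0}^{t-1}\lambda_{k}\,,\qquad\text{so}\qquad
\lambda_{N}\leq\lambda_{0}\exp\Big[\frac{4C(1-a)N}{M(M-1)}\Big]\,.
\label{eq:growth}
\end{align}

\medskip
\noindent\textbf{Information needed for success:}
Suppose that $\epsilon/g\leq(1-a)/4$.
Let $\hat\vw\perp\ve_{1}$ be a unit vector such that the output $\vx$ lies in the span of $\ve_{1}$ and $\hat\vw$.
Then $|\vu^{T}\vx|^{2}\leq a+(1-a)|\vw^{T}\hat\vw|^{2}$.
Since $\err(\vx)=g(1-|\vu^{T}\vx|^{2})$, success implies $|\vw^{T}\hat\vw|^{2}\geq3/4$.
The success probability is at least $3/5$, so $\EE[|\vw^{T}\hat\vw|^{2}]\geq9/20$.

Apply Eq.~\eqref{eq:overlap} with $\rho=\hat\vw\hat\vw^{\dagger}$.
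For $M\geq7$, it gives $4I_{N}/M\geq1/4$, that is, $\lambda_{N}\geq\lambda_{0}+1/2$.
By Eq.~\eqref{eq:growth},
\begin{align}
N\geq\frac{M(M-1)}{4C(1-a)}\,\ln\Big(1+\frac{1}{4a+8/M}\Big)\,.
\label{eq:lower_master}
\end{align}

We use this bound twice.
First take $a=\gamma$, which is allowed because $\epsilon/g\leq1/8\leq(1-a)/4$.
Then $4a+8/M\leq14\gamma$, and by concavity the logarithm is at least $\frac{1}{14}\ln(1/\gamma)$.
Next take $1-a=\epsilon/(2\Gamma)$, so that $\epsilon/g=(1-a)/4$ and $a\geq1/2\geq\gamma$.
The logarithm is now at least $\ln(7/6)\geq1/7$.
Together, the two choices give
\begin{align*}
N\geq\frac{M(M-1)}{56\,C}\max\Big\{\ln\frac{1}{\gamma},\ \frac{\Gamma}{\epsilon}\Big\}\geq\frac{M(M-1)\,\Gamma^{2}}{112\,C}\,\Phi\,.
\end{align*}
Substituting $g=8\Gamma$ and the two values of $C$ proves (i) and (ii).
\end{proof}

\end{document}
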